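\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title[Strongly subcritical multitype BPRE]{Strongly subcritical multitype
branching process in random environment: an elementary proof}
\author{Claude}
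\date{Autonomous unpublished manuscript}

\begin{abstract}
Vatutin and Wachtel found the asymptotics of the survival probability of a
strongly subcritical multitype branching process in random environment and
proved a Yaglom-type limit theorem for it. We give a short proof of both
statements. It rests on Taylor's formula and on the Perron--Frobenius theorem
for one deterministic matrix, and needs neither a change of measure nor limit
theorems for products of random matrices.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This note is concerned with the extinction of multitype branching processes
in random environment (BPRE's). In such a process particles of $p$ types
reproduce independently once their offspring laws are known, and these laws
are drawn afresh in every generation.

We begin with notation. The vectors $\mathbf{e}_1,\ldots,\mathbf{e}_p$ form
the standard basis of $\mathbb{R}^p$, and $\one:=(1,\ldots,1)$. Inequalities
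between vectors are understood coordinatewise. We write
\[
(\bx,\by):=\sum_{i=1}^p x^iy^i,\qquad |\bx|:=\sum_{i=1}^p|x^i|,\qquad
\bs^{\bz}:=\prod_{i=1}^p (s^i)^{z^i},
\]
with $0^0:=1$, and $\|\cdot\|$ stands for the operator norm induced by
$|\cdot|$. Any other matrix norm would lead to the same theorem.

Let $\bF=(F^1,\ldots,F^p)$ be a random $p$-tuple of generating functions of
probability distributions on $\mathbb{Z}_+^p$. A \textit{random environment}
is a sequence $\bF_1,\bF_2,\ldots$ of independent copies of $\bF$. Given the
environment, each particle of type $i$ in generation $n-1$ is replaced,
independently of the others, by a vector of children with generating function
$F_n^i$. The vector $\bZ_n$ counts the particles of each type in generation
$n$. The symbols $\Prob_i$ and $\E_i$ refer to the process with
$\bZ_0=\mathbf{e}_i$ and include averaging over the environment. Thus,
\begin{equation}\label{gf}
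\E_i\big[\bs^{\bZ_n}\big]
=\E\big[(\bF_1\circ\cdots\circ\bF_n)^i(\bs)\big],\qquad \bs\in[0,1]^p .
\end{equation}

For the theory of BPRE's with one type of particles we refer to Kersting and
Vatutin~\cite{KV}. The passage to several types usually involves the theory
of products of random matrices. Our aim is to show that in the strongly
subcritical case one can do without it.

The assumptions concern the first two derivatives of $\bF$. Put
\[
\bM:=\Big(\frac{\partial F^i}{\partial s^j}(\one)\Big)_{i,j=1}^p,\quad
\bB(k):=\Big(\frac{\partial^2F^k}{\partial s^i\partial s^j}(\one)\Big)_{i,j=1}^p,
\quad T:=\frac{1}{\|\bM\|^2}\sum_{k=1}^p\|\bB(k)\|,
\]
and let $\bM_n$ be the mean matrix of $\bF_n$. Vatutin and Wachtel~\cite{VW}
work under the following conditions.

\begin{itemize}
\item \textbf{Condition H0.} $\|\bM\|>0$ almost surely.
\item \textbf{Condition H1.}
$\Theta:=\{\theta>0:\E\|\bM\|^\theta<\infty\}\neq\emptyset$.
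\item \textbf{Condition H2.} The support of the law of $\bM$ is strongly
irreducible: it leaves invariant no finite union of proper non-zero subspaces
of $\mathbb{R}^p$.
\item \textbf{Condition H3.} For some constant $\gamma>1$, almost surely
$\max_{i,j}M^{i,j}\le\gamma\min_{i,j}M^{i,j}$.
\item \textbf{Condition H4.}
$\E\big[\|\bM\|\,|\log T|^{1+\varepsilon}\big]<\infty$ for some
$\varepsilon>0$.
\end{itemize}

Let $W_0:=1$ and $W_n:=\|\bM_n\cdots\bM_1\|$. For $\theta\in\Theta$ the
sequence $\E W_n^\theta$ is finite and submultiplicative, so we may define
\[
\lambda(\theta):=\lim_{n\to\infty}\big(\E W_n^\theta\big)^{1/n},\qquad
\Lambda(\theta):=\log\lambda(\theta).
\]

\begin{theorem}[Vatutin and Wachtel \cite{VW}]\label{main}
Suppose that Conditions $\mathbf{H0}$--$\mathbf{H4}$ hold, that $1$ is an
interior point of $\Theta$, and that $\Lambda'(1)<0$. Then, for
$i=1,\ldots,p$,
\begin{itemize}
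\item[(a)] there is a constant $c^i>0$ such that
\[
\Prob_i(|\bZ_n|>0)\sim c^i\lambda^n(1),\qquad n\to\infty;
\]
\item[(b)] the limit
\[
\Phi_i(\bs):=\lim_{n\to\infty}\E_i\big[\bs^{\bZ_n}\,\big|\,|\bZ_n|>0\big]
\]
exists for all $\bs\in[0,1]^p$, and $\Phi_i$ is the generating function of a
proper distribution on $\mathbb{Z}_+^p$.
\end{itemize}
\end{theorem}

For $p=1$ statements (a) and (b) go back to Guivarc'h and Liu~\cite{GL} and to
Geiger, Kersting and Vatutin~\cite{GKV}, respectively. Shklyaev~\cite{Sh} has
recently derived results of this kind for a class of one-dimensional Markov
chains from the theory of $R$-positivity. Dyakonova~\cite{Dy} proved (a) for
mean matrices sharing a right Perron eigenvector.

The proof of the general case in \cite{VW} expands the reciprocal of the
survival probability in a fixed environment and bounds the terms by a lemma
from \cite{VD16}. It then changes the measure by means of an eigenfunction of
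a transfer operator \cite{BDGM} and applies Hennion's limit theorems
\cite{He}. Vatutin and Dyakonova~\cite{VD20}, building on that proof and
adding a second change of measure, identified the constants $c^i$ and showed
that $\Phi_i$ does not depend on $i$. These two facts also come out of the
argument below.

We average over the environment first. The expectations then satisfy a linear
recursion with the constant matrix $\E\bM$, up to a remainder. After division
by $\lambda^n(1)$ the remainders are summable, and this yields convergence.
Their sum is $o(|\one-\bs|)$ as $\bs\to\one$, and this shows both that
$c^i>0$ and that the limit law is proper.

Comparing the iterates of a generating function with their linear part is the
classical method for a constant environment; see Heathcote, Seneta and
Vere-Jones~\cite{HSV} and Joffe and Spitzer~\cite{JS}. Reversing the order of
the environment is standard and is done in \cite{VW} too. The identification
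of $\lambda(1)$ with the Perron root of $\E\bM$ appears in \cite{VD20}, where
a moment of order $\theta>1$ is also used to discard non-linear terms when
passing from one ancestor to several. The point of the present note is that
these elementary tools suffice for the whole theorem.

\section{Proof of Theorem~\ref{main}}

\subsection{A linear recursion for the generating function}

Since $1\in\Theta$, the matrix $\bm:=\E\bM$ is finite, and its entries are
positive by \textbf{H0} and \textbf{H3}. By the Perron--Frobenius theorem
\cite[Theorem~1.2]{Se}, there are a number $\lambda>0$ and strictly positive
vectors $\bu$, $\bv$ such that
\begin{equation}\label{PF}
(\bm/\lambda)^n\bx\to(\bv,\bx)\,\bu\quad\text{as }n\to\infty,
\qquad \bx\in\mathbb{R}^p.
\end{equation}
As the matrices $\bM_n$ are non-negative, we have
$W_n\le|\bM_n\cdots\bM_1\one|\le pW_n$, and independence gives
$\E W_n\le|\bm^n\one|\le p\,\E W_n$. Hence $\lambda(1)=\lambda$. Because
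$\Lambda'(1)<0$, we can fix $\theta>1$ in $\Theta$ and a number $\rho$ with
$\lambda(\theta)<\rho<\lambda$. Then, for some constant $C$,
\begin{equation}\label{moments}
\E W_n\le C\lambda^n,\qquad \E W_n^\theta\le C\rho^n,\qquad n\ge0.
\end{equation}

For $\by\in[0,1]^p$ set $\bY_0:=\by$ and
$\bY_n:=\one-\bF_n(\one-\bY_{n-1})$, so that
$\one-\bY_n=\bF_n\circ\cdots\circ\bF_1(\one-\by)$. The $\bF_k$ are i.i.d., so
their order in \eqref{gf} may be reversed, and
\begin{equation}\label{meaning}
\E Y_n^i=1-\E_i\big[(\one-\by)^{\bZ_n}\big].
\end{equation}
For $\by=\one$ this is the survival probability $\Prob_i(|\bZ_n|>0)$.

Denote the error of linearization and its mean by
\[
\bD(\by):=\bM\by-\big(\one-\bF(\one-\by)\big),\qquad \bd(\by):=\E\bD(\by).
\]
The second derivative of $t\mapsto F^i(\one-t\by)$ on $[0,1]$ lies between
$0$ and $(\by,\bB(i)\by)$. Taylor's formula and the bound $F^i\le1$ therefore
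give
\begin{equation}\label{taylor}
0\le D^i(\by)\le\min\big\{(\bM\by)^i,\ \|\bB(i)\|\,|\by|^2\big\}.
\end{equation}
Summing over $i$ and taking expectations, we get
\begin{equation}\label{omega}
|\bd(\by)|\le|\by|\,\omega(|\by|),\qquad\text{where}\quad
\omega(t):=\E\big[\|\bM\|\min\{1,\,tT\|\bM\|\}\big].
\end{equation}
The function $\omega$ is bounded and non-decreasing. Since $T<\infty$ almost
surely, $\omega(t)\to0$ as $t\to0$.

The lower bound in \eqref{taylor} shows that
$\mathbf{0}\le\bY_n\le\bM_n\bY_{n-1}$, whence
\begin{equation}\label{domination}
|\bY_n|\le|\by|\,W_n.
\end{equation}
Moreover, $\bF_n$ is independent of $\bY_{n-1}$, so
$\E\bY_n=\bm\,\E\bY_{n-1}-\E\bd(\bY_{n-1})$. Setting
$\br_k(\by):=\lambda^{-k-1}\E\bd(\bY_k)$ and iterating, we arrive at
\begin{equation}\label{repr}
\lambda^{-n}\E\bY_n
=(\bm/\lambda)^n\by-\sum_{k=0}^{n-1}(\bm/\lambda)^{n-1-k}\,\br_k(\by).
\end{equation}

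\subsection{Summation of the remainders}

Only one estimate is needed.

\begin{lemma}\label{rem}
The sum $\sum_{k\ge0}|\br_k(\by)|$ is finite for every $\by\in[0,1]^p$, and it
is $o(|\by|)$ as $\by\to\mathbf{0}$.
\end{lemma}

\begin{proof}
By \eqref{omega} and \eqref{domination}, the sum does not exceed
$\lambda^{-1}|\by|\,R(|\by|)$, where
\[
R(t):=\sum_{k=0}^\infty\lambda^{-k}\,\E\big[W_k\,\omega(tW_k)\big].
\]
It suffices to prove that $R(t)<\infty$ for every $t>0$, for then $R(t)\to0$
as $t\to0$ by dominated convergence.

Choose $\delta\in(0,1)$ so close to $1$ that
$q:=\rho\,\delta^{1-\theta}/\lambda<1$. Considering separately the cases
$W_k\le\delta^k$ and $W_k>\delta^k$, we see that
\[
W_k\,\omega(tW_k)\le W_k\,\omega(t\delta^k)
+\delta^{k(1-\theta)}\,W_k^\theta\,\sup\omega .
\]
Together with \eqref{moments} this yields
\[
R(t)\le C\sum_{k=0}^\infty\omega(t\delta^k)+\frac{C\sup\omega}{1-q}.
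\]
For $x\ge0$, at most $1+\log^+x/\log(1/\delta)$ of the numbers $x\delta^k$,
$k\ge0$, exceed $1$, and the others add up to at most $1/(1-\delta)$. Thus
$\sum_{k\ge0}\min\{1,x\delta^k\}\le C_\delta(1+\log^+x)$, and
\[
\sum_{k=0}^\infty\omega(t\delta^k)
\le C_\delta\,\E\big[\|\bM\|\big(1+\log^+(tT\|\bM\|)\big)\big].
\]
The right-hand side is finite by \textbf{H4} and because
$\E\|\bM\|^\theta<\infty$.
\end{proof}

By \eqref{PF} the matrices $(\bm/\lambda)^n$ are bounded. Lemma~\ref{rem}
therefore allows us to pass to the limit in \eqref{repr} term by term. In
view of \eqref{meaning}, the result is
\begin{equation}\label{limit}
\lim_{n\to\infty}\lambda^{-n}\Big(1-\E_i\big[(\one-\by)^{\bZ_n}\big]\Big)
=\varphi(\by)\,u^i,\qquad \by\in[0,1]^p,
\end{equation}
where, again by the lemma,
\begin{equation}\label{phi}
\varphi(\by):=(\bv,\by)-\sum_{k=0}^\infty(\bv,\br_k(\by))
=(\bv,\by)+o(|\by|),\qquad\by\to\mathbf{0}.
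\end{equation}

It follows from \eqref{phi} that $\varphi(t\one)>0$ for small $t>0$. The
left-hand side of \eqref{limit} is non-decreasing in $\by$, so
$\varphi(\one)\ge\varphi(t\one)>0$. Taking $\by=\one$ in \eqref{limit}, we
obtain (a) with
\[
c^i=\varphi(\one)\,u^i>0.
\]

Next, for every $\bs\in[0,1]^p$,
\[
\E_i\big[\bs^{\bZ_n}\,\big|\,|\bZ_n|>0\big]
=1-\frac{1-\E_i[\bs^{\bZ_n}]}{\Prob_i(|\bZ_n|>0)}
\longrightarrow 1-\frac{\varphi(\one-\bs)}{\varphi(\one)}=:\Phi(\bs),
\]
and $\Phi(\bs)\to1$ as $\bs\to\one$ by \eqref{phi}. According to the
continuity theorem, a pointwise limit on $[0,1]^p$ of probability generating
functions which is continuous at $\one$ is the generating function of a
proper distribution. This proves (b), with $\Phi_i=\Phi$ for all $i$, and
completes the proof of the theorem.\qed

\begin{remark*}
Condition \textbf{H2} was not used, and \textbf{H3} served only to obtain
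\eqref{PF}, which holds whenever some power of $\bm$ is strictly positive.
Second moments can be dispensed with as well. Indeed, \eqref{taylor} for the
single monomial $\bs^{\bz}$ gives
\[
0\le(\bz,\by)-1+(\one-\by)^{\bz}\le\min\big\{|\bz||\by|,\ |\bz|^2|\by|^2\big\}.
\]
Averaging over the offspring laws shows that $\bD\ge\mathbf{0}$ and that
\eqref{omega} is also true with
$\omega(t)=\sum_i\E_i\big[|\bZ_1|\min\{1,t|\bZ_1|\}\big]$. With this choice
of $\omega$ the same proof establishes (a) and (b) under just three
assumptions: some power of $\E\bM$ is strictly positive,
$\lambda(\theta)<\lambda(1)$ for some $\theta>1$ in $\Theta$, and
$\E_i\big[|\bZ_1|\log^+|\bZ_1|\big]<\infty$ for all $i$.
\end{remark*}

\end{document}
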